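\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\ad}{\operatorname{ad}}

\title{Soluble centralizers of coprime automorphisms of Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie rings, gradings, automorphisms, centralizers, derived length}
\subjclass[2020]{Primary 17B70; Secondary 17B40, 20D45, 20F40}

\begin{document}
\begin{abstract}
Let $A$ be an elementary abelian $p$-group of rank at least $4$ acting on a Lie ring $L$ without $p$-torsion. We prove that if $C_L(a)$ has derived length at most $d$ for every $a\in A^{\#}$, then $L$ is soluble of $\{d,p\}$-bounded derived length. The same follows for torsion-free nilpotent groups, and for finite $p'$-groups whose Sylow subgroups lie in the range of the Lazard correspondence.

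More generally, the solubility of a Lie ring graded by an abelian group, with finitely many nonzero components, is decided on the $3$-generated subgroups of the grading group. For torsion-free grading groups two generators are enough, and this is best possible.

The theorems of Shumyatsky and of Acciarri and Shumyatsky give such a bound when the rank of $A$ is exponential in $d$.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that an elementary abelian group $A$ of order $p^k$ acts on a finite $p'$-group $G$, and write $A^{\#}=A\setminus\{1\}$. Glauberman's signalizer functor theorem \cite{Gla} shows that for $k\geq3$ the solubility of all the centralizers $C_G(a)$, $a\in A^{\#}$, forces that of $G$. Ward \cite{W} proved the same for nilpotency, and Shumyatsky \cite{Shu} bounded the class of $G$ in terms of $p$ and the classes of the centralizers.

Acciarri and Shumyatsky \cite{AS} carried this down the derived series. They proved that if $k\geq 2^d+2$ and each $C_G(a)^{(d)}$ is nilpotent of class at most $c$, then $G^{(d)}$ is nilpotent of $\{c,k,p\}$-bounded class. The Lie algebra version had been obtained in \cite{Shu}. As usual, a quantity is called $\{a,b,\dots\}$-bounded if it does not exceed a function of $a,b,\dots$ alone.

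In particular, a bound $d$ on the derived length of the centralizers gives a bound on that of the whole group or algebra, provided that $k\geq 2^{d-1}+2$. The exponential appears because all entries of a long commutator have to be placed in one centralizer. In Glauberman's theorem the rank does not depend on $d$ at all, and one would like a quantitative theorem with the same feature. We prove one for Lie rings, in every characteristic.

\begin{thm}\label{auto}
Let $A$ be an elementary abelian $p$-group of rank at least $4$ acting on a Lie ring $L$ whose additive group has no $p$-torsion. If $C_L(a)$ is soluble of derived length at most $d$ for every $a\in A^{\#}$, then $L$ is soluble of $\{d,p\}$-bounded derived length.
\end{thm}

No finiteness condition is imposed on $L$, so solubility itself is part of the conclusion. Theorem \ref{auto} comes from a criterion for graded rings. If $L=\bigoplus_{\alpha\in\Gamma}L_\alpha$ is graded by an abelian group $\Gamma$ and $X\subseteq\Gamma$, put $L_X=\bigoplus_{\alpha\in X}L_\alpha$.

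\begin{thm}\label{graded}
Let $L$ be a Lie ring graded by an abelian group $\Gamma$, with at most $s$ nonzero components. Under either of the following conditions $L$ is soluble of $\{d,s\}$-bounded derived length.
\begin{enumerate}
\item[\emph{(i)}] $L_\Delta^{(d)}=0$ for every $3$-generated subgroup $\Delta$ of $\Gamma$.
\item[\emph{(ii)}] $\Gamma$ is torsion-free and $L_\Delta^{(d)}=0$ for every $2$-generated subgroup $\Delta$ of $\Gamma$.
\end{enumerate}
\end{thm}

The consequences for groups are as follows.

\begin{cor}\label{groups}
Let $A$ be an elementary abelian $p$-group of rank at least $4$ acting on a group $G$, with $C_G(a)^{(d)}=1$ for every $a\in A^{\#}$. Suppose that $G$ is either torsion-free nilpotent, or a finite $p'$-group whose Sylow $r$-subgroups have class less than $r$ for every prime $r$. Then $G$ is soluble of $\{d,p\}$-bounded derived length.
\end{cor}

These results fall short of a full quantitative form of Glauberman's theorem in two ways. First, Theorem \ref{auto} is false in rank $2$, and we do not decide rank $3$. Second, we do not treat arbitrary finite groups. The associated Lie ring of a nilpotent group can have smaller derived length than the group, so the usual passage from rings to groups is not available. The same obstacle arises for Kreknin's theorem \cite{Kr}; see the discussion in \cite{Kh2}.

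Section 2 develops a substitute for the Fitting decomposition. For a nilpotent subalgebra of a finite-dimensional Lie algebra, it is classical that the Fitting one-component generates an ideal as a subalgebra. We use an approximate form of this fact that holds in all Lie rings. In Section 3 we prove Theorem \ref{graded}. There an insoluble ring is shown to contain arbitrarily long chains of ``weights''. Any stretch of such a chain can be replaced by two steps, and Ramsey's theorem makes the resulting steps periodic. Section 4 contains the applications and examples.

\section{Preliminaries}
Let $X,Y$ be additive subgroups of a Lie ring $L$. We put $[X,{}_0Y]=X$ and $[X,{}_{n+1}Y]=[[X,{}_nY],Y]$. We also put $X^{(0)}=X$ and $X^{(i+1)}=[X^{(i)},X^{(i)}]$, whether or not $X$ is a subring. The subring generated by $X$ is denoted by $\langle X\rangle$.

In this section and the next, $L$ is graded by an abelian group $\Gamma$, and its \emph{support} $\{\alpha\mid L_\alpha\neq0\}$ has at most $s$ elements. We need the following extension of Kreknin's theorem, due to Khukhro and Shumyatsky \cite{KS}.

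\begin{thm}\label{ks}
Let $K$ be a Lie ring graded by a finite cyclic group. If $[K,{}_mK_0]=0$ for some $m$, then $K$ is soluble.
\end{thm}

The next lemma is a standard consequence, and we include the proof for completeness.

\begin{lemma}\label{engel}
If $[L,{}_nL_\alpha]=0$ for all $\alpha\in\Gamma$, then $L$ is nilpotent.
\end{lemma}

\begin{proof}
The subgroup generated by the support has a finite quotient in which the elements of the support remain distinct. So we may assume that $\Gamma$ is finite. We show by induction on $|\Delta|$ that $L_\Delta$ acts nilpotently on $L$ for every $\Delta\leq\Gamma$. For $\Delta=0$ this is part of the hypothesis. Otherwise choose $\Delta_0<\Delta$ with cyclic quotient. By induction and Theorem \ref{ks}, applied to the grading by $\Delta/\Delta_0$, the ring $K=L_\Delta$ is soluble.

Suppose that $K^{(i+1)}$ acts nilpotently on $L$. The elements of $K^{(i)}$ induce commuting operators on each factor of the finite series formed by the subgroups $[L,{}_jK^{(i+1)}]$. Among any $s(n-1)+1$ nonzero homogeneous elements, $n$ have the same degree. Hence $K^{(i)}$ acts nilpotently on each factor, and so on $L$. Descending induction on $i$ completes the proof.
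\end{proof}

For an additive subgroup $H$ of $L$ and $n\geq1$ define
$$E_n(H)=[L,{}_nH]+[[L,{}_nH],L].$$
This subgroup decreases as $n$ grows and increases with $H$.

\begin{lemma}\label{almost}
Let $X=[L,{}_nH]$. Then
\begin{enumerate}
\item $E_{3n}(H)\leq X+[X,X]\leq\langle X\rangle\leq E_n(H)$;
\item $[E_{3n}(H),L]\leq E_n(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\langle X\rangle$ is spanned by left-normed commutators in elements of $X$, and each of these lies in $X$ or in $[L,X]$. This gives the last inclusion in (1).

Both $X$ and $[X,X]$ are invariant under $\ad H$. Let $x\in X$, $y\in L$ and $h_1,\dots,h_{2n}\in H$. Repeated use of the identity
$$[[u,h],v]=[[u,v],h]-[u,[v,h]]$$
writes $[[x,h_1,\dots,h_{2n}],y]$ as a sum of elements of the subgroups
$$\big[[X,[L,{}_aH]],{}_bH\big],\qquad a+b=2n.$$
Such a subgroup lies in $X$ if $b\geq n$, and in $[X,X]$ if $a\geq n$. This proves (1). The Jacobi identity gives $[[X,X],L]\leq[X,L]$, and (2) follows.
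\end{proof}

\begin{lemma}\label{cover}
For every $n$ there is $c$ such that $\gamma_c(L)\leq\sum_\alpha E_n(L_\alpha)$.
\end{lemma}

\begin{proof}
Put $t=s(n-1)$ and
$$F=\sum_\alpha[L,{}_nL_\alpha],\qquad Y=\sum_\alpha[L,{}_{3^tn}L_\alpha].$$
Let $J$ be the ideal generated by $Y$. It is graded, and $L/J$ is nilpotent by Lemma \ref{engel}. We claim that
\begin{equation}\label{short}
J\leq F+\sum_{j\leq t}[Y,{}_jL].
\end{equation}
Indeed, $J$ is spanned by the commutators $[y,x_1,\dots,x_j]$ with $y\in Y$ and all $x_i$ homogeneous. If $j>t$, then $n$ of the $x_i$ have the same degree. Moving them to the end produces an element of $F$. Each interchange of neighbours $x_i,x_{i+1}$ changes the commutator by one of the same form with smaller $j$. So (\ref{short}) follows by induction on $j$.

By Lemma \ref{almost}(2), the right-hand side of (\ref{short}) lies in $\sum_\alpha E_n(L_\alpha)$.
\end{proof}

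\begin{lemma}\label{descend}
If $L$ is insoluble, then for every $n$ there is $\alpha\in\Gamma$ such that the graded subring $\langle[L,{}_nL_\alpha]\rangle$ is insoluble.
\end{lemma}

\begin{proof}
Suppose that all these subrings have derived length at most $e$. By Lemma \ref{almost}(1),
$$E_m(L_\alpha)^{(e)}=0\quad\text{for all }m\geq3n.$$
Let $\alpha_1,\dots,\alpha_s$ include the support, and put $T_i(m)=\sum_{j\geq i}E_m(L_{\alpha_j})$, so that $T_{s+1}(m)=0$. Lemma \ref{almost}(2) gives $[T_i(3m),L]\leq T_i(m)$. Induction on $t\leq e$ now shows that
$$T_i(3^em)^{(t)}\leq E_{3^em}(L_{\alpha_i})^{(t)}+T_{i+1}(3^{e-t}m).$$
Hence $T_i(3^em)^{(e)}\leq T_{i+1}(m)$ for $m\geq3n$, and so $T_1(3^{es+1}n)^{(es)}=0$. By Lemma \ref{cover}, the subgroup $T_1(3^{es+1}n)$ contains a term of the lower central series of $L$. Thus $L$ is soluble, a contradiction.
\end{proof}

\section{Proof of the Main Result}
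Let $\Theta$ be a subgroup of $\Gamma$ and put $D=L_\Theta$. Let $U$ be the associative ring of operators on $L$, acting on the right, generated by $1$ and $\ad D$. For an ideal $H$ of $D$ let $\widehat H$ be the ideal of $U$ generated by $\ad H$. Since $\widehat H=U\ad H=(\ad H)U$, we have $M\widehat H^{\,n}=[M,{}_nH]$ for every $D$-submodule $M$ of $L$.

For an ideal $I$ of $U$ and a coset $B$ of $\Theta$ in $\Gamma$ define
$$\Phi_B(I)=\begin{cases}[L_BI,L_{-B}]&\text{if }B\neq\Theta,\\ DI&\text{if }B=\Theta,\end{cases}
\qquad\qquad\Phi(I)=\sum_B\Phi_B(I).$$
These are ideals of $D$, and they depend additively on $I$. Only the cosets meeting the support contribute, so there are at most $s$ cosets to consider. Comparing components in the grading by $\Gamma/\Theta$, we see that
\begin{equation}\label{phi}
\Phi(\widehat H^{\,n})=E_n(H)\cap D\quad\text{for every ideal $H$ of $D$.}
\end{equation}

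Define ideals of $D$ by
$$D_{0,n}=D,\qquad D_{m+1,n}=E_n(D_{m,n})\cap D.$$
For fixed $m$ they decrease as $n$ grows. We call $\Theta$ \emph{persistent} if $D_{m,n}\neq0$ for all $m$ and $n$.

\begin{lemma}\label{persist}
If $L$ is insoluble, then some finite cyclic subgroup of $\Gamma$ is persistent.
\end{lemma}

\begin{proof}
Fix $n\geq s$. By Lemma \ref{descend} there are insoluble graded subrings $L=K_0\geq K_1\geq\cdots$ and elements $\alpha_i$ of the support such that
$$K_{i+1}=\langle[K_i,{}_n(K_i\cap L_{\alpha_i})]\rangle.$$
Each $\alpha_i$ has finite order, since otherwise $K_{i+1}\neq0$ would give $n+1$ distinct elements of the support.

Some $\alpha$ occurs as $\alpha_i$ for infinitely many indices $i_0<i_1<\cdots$. Take $\Theta=\langle\alpha\rangle$. If $K_{i_m}\cap D\leq D_{m,n}$, then Lemma \ref{almost}(1) gives
$$K_{i_{m+1}}\leq K_{i_m+1}\leq E_n(D_{m,n}).$$
By induction, $0\neq K_{i_m}\cap D\leq D_{m,n}$ for all $m$. Since the support is finite, one $\alpha$ serves for infinitely many $n$, and hence for all $n$.
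\end{proof}

Our aim is the following statement.

\begin{proposition}\label{two}
If $\Theta$ is persistent, then there are $\beta,\beta'\in\Gamma$ such that $L_\Delta$ is insoluble for $\Delta=\Theta+\langle\beta,\beta'\rangle$.
\end{proposition}

In finite dimension one would work with the weights, or the composition factors, of $D$ on $L$. In general a non-nilpotent ideal of $U$ may be a sum of nilpotent ideals, and then no prime ideal detects it. We therefore use filters of ideals.

A \emph{filter} is a nonempty set of nonzero ideals of $U$ that is closed under products and under passing to larger ideals. A set $\mathcal G$ of nonzero ideals is \emph{prime} if
$$I+J\in\mathcal G\iff I\in\mathcal G\ \text{ or }\ J\in\mathcal G.$$
The next lemma is the usual maximality argument for prime ideals, adapted to this setting.

\begin{lemma}\label{zorn}
If a filter $\mathcal F$ is contained in a prime set $\mathcal G$, then there is a prime filter $\mathcal P$ with $\mathcal F\subseteq\mathcal P\subseteq\mathcal G$.
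\end{lemma}

\begin{proof}
By Zorn's lemma choose $\mathcal P$ maximal among the filters between $\mathcal F$ and $\mathcal G$. Let $I\notin\mathcal P$. Consider the ideals that contain $(IF)^a$ for some $F\in\mathcal P$ and $a\geq1$. They form a set that is closed under products and includes both $I$ and $\mathcal P$. By maximality, $(IF)^a\notin\mathcal G$ for some $F$ and $a$.

Now suppose that $I+J\in\mathcal P$ while $I,J\notin\mathcal P$. We can choose $F\in\mathcal P$ and $a$ so that neither $(IF)^a$ nor $(JF)^a$ belongs to $\mathcal G$. But
$$((I+J)F)^{2a}\leq(IF)^a+(JF)^a,$$
and the left-hand side belongs to $\mathcal P$. This contradicts the primeness of $\mathcal G$.
\end{proof}

We shall use twice the following way of choosing a coset uniformly.

\begin{lemma}\label{choice}
Let $\mathcal P$ be a filter and $\mathcal Q$ a prime filter. Let $f_1,\dots,f_t$ be inclusion-preserving maps on the ideals of $U$ such that $\sum_lf_l(I)\in\mathcal Q$ for all $I\in\mathcal P$. Then there is a single $l$ such that $f_l(I)\in\mathcal Q$ for all $I\in\mathcal P$.
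\end{lemma}

\begin{proof}
Otherwise choose $I_l\in\mathcal P$ with $f_l(I_l)\notin\mathcal Q$ for each $l$. The product $I=I_1\cdots I_t$ lies in $\mathcal P$, but no $f_l(I)$ lies in $\mathcal Q$. This is impossible because $\mathcal Q$ is prime.
\end{proof}

From now on, for an ideal $H$ of $D$, we write $H\in\mathcal P$ to mean $\widehat H\in\mathcal P$. This implies $H\neq0$.

\begin{lemma}\label{chain}
Let $\Theta$ be persistent and let $m\geq1$. There are prime filters $\mathcal P_0,\dots,\mathcal P_m$, each containing $D$, and cosets $B_0,\dots,B_{m-1}$ with the following properties.
\begin{enumerate}
\item If $i<m$ and $I\in\mathcal P_i$, then $\Phi_{B_i}(I)\in\mathcal P_{i+1}$.
\item If $H$ is an ideal of $D$ with $H\in\mathcal P_i$, then $\Phi(\widehat H^{\,n})\in\mathcal P_j$ for all $j>i$ and all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F_i$ consist of the ideals that contain $(\widehat{D_{i,n}})^n$ for some $n$. By (\ref{phi}),
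\begin{equation}\label{step}
\Phi\big((\widehat{D_{i,n}})^n\big)=D_{i+1,n}\neq0,
\end{equation}
so these ideals are nonzero. As $D_{i,n}$ decreases with $n$, the set $\mathcal F_i$ is a filter. It contains $D$ and all the $D_{i,n}$.

We construct $\mathcal P_i\supseteq\mathcal F_i$ by descending induction. The set of all nonzero ideals is prime, so Lemma \ref{zorn} gives $\mathcal P_m$. Given $\mathcal P_{i+1}$, put
$$\mathcal G=\{I\mid\Phi(I)\in\mathcal P_{i+1}\}.$$
This set is prime because $\Phi$ is additive, and it contains $\mathcal F_i$ by (\ref{step}). Lemma \ref{zorn} gives a prime filter $\mathcal P_i$ between $\mathcal F_i$ and $\mathcal G$. Lemma \ref{choice} then gives a coset $B_i$ satisfying (1).

We prove (2) by induction on $j$. For $j=i+1$ it follows from (1), since $\widehat H^{\,n}\in\mathcal P_i$. Assume that it holds for some $j<m$. Then $H_1=E_{9n}(H)\cap D$ belongs to $\mathcal P_j$, so $E_1(H_1)\cap D\in\mathcal P_{j+1}$. By Lemma \ref{almost}(2),
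$$E_1(H_1)\leq[E_{9n}(H),L]+[E_{9n}(H),L,L]\leq E_n(H).$$
Hence $E_n(H)\cap D\in\mathcal P_{j+1}$, as required.
\end{proof}

Property (1) applies to all ideals of $U$ but crosses only one step. Property (2) crosses any number of steps but applies only to ideals coming from $D$. This is why two cosets are needed below.

\begin{proof}[Proof of Proposition \ref{two}]
Fix $t\geq1$ and take a chain as in Lemma \ref{chain}, with $m$ large. Let $i+2\leq j\leq m$. For an ideal $I$ of $U$ put $H_i(I)=\Phi_{B_i}(I)$. If $I\in\mathcal P_i$, then $H_i(I)\in\mathcal P_{i+1}$ by (1), and so
$$\sum_C\Phi_C\big(\widehat{H_i(I)}^{\,2}\big)\in\mathcal P_j$$
by (2). By Lemma \ref{choice} there is a coset $C_{ij}$ such that
\begin{equation}\label{jump}
\Phi_{C_{ij}}\big(\widehat{H_i(I)}^{\,2}\big)\in\mathcal P_j\quad\text{for all }I\in\mathcal P_i.
\end{equation}

Give each pair $i<j$ of even indices the colour $(B_i,C_{ij})$. There are at most $s^2$ colours. If $m$ is large enough, Ramsey's theorem yields even indices $i_0<\dots<i_t$ all of whose pairs have the same colour $(B,C)$. Choose $\beta\in B$ and $\beta'\in C$, and put
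$$\Delta=\Theta+\langle\beta,\beta'\rangle,\qquad K=L_\Delta.$$
The ring $K$ contains $D$, $L_{\pm B}$ and $L_{\pm C}$.

For $r=0,\dots,t$ we construct an ideal $N_r$ of $D$ such that $N_r\leq K^{(r)}$ and $N_r\in\mathcal P_{i_r}$. Start with $N_0=D$. Given $N_r$, put
$$H=\Phi_B(\widehat{N_r}),\qquad N_{r+1}=\Phi_C(\widehat H^{\,2}).$$
Then $N_{r+1}\in\mathcal P_{i_{r+1}}$ by (\ref{jump}). Since $K^{(r)}$ is an ideal of $K$, it contains $H$ and $[K,H]$. Therefore $[K,H,H]\leq K^{(r+1)}$, and so $N_{r+1}\leq K^{(r+1)}$.

Thus $K^{(t)}\neq0$. There are only finitely many pairs $(B,C)$, so one of them occurs for infinitely many $t$. The corresponding ring $K$ is insoluble.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Suppose first that $L$ is insoluble. Lemma \ref{persist} gives a finite cyclic persistent subgroup $\Theta$, which is trivial if $\Gamma$ is torsion-free. Proposition \ref{two} then contradicts (i) or (ii). Hence $L$ is soluble.

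It remains to obtain a uniform bound. Let $S$ be the support of $L$. Let $\widetilde\Gamma$ be the abelian group with generators $x_\alpha$, $\alpha\in S$, and with the relations $x_\alpha+x_\beta=x_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta\in S$. In case (ii) we also factor out its torsion subgroup. The map $x_\alpha\mapsto\alpha$ extends to a homomorphism $\widetilde\Gamma\to\Gamma$, so the $x_\alpha$ are distinct. Giving $L_\alpha$ the degree $x_\alpha$ defines a $\widetilde\Gamma$-grading that satisfies the same hypothesis. For given $s$ there are only finitely many possibilities for $\widetilde\Gamma$ together with its generators.

If there were no bound in terms of $d$ and $s$, we would therefore have rings of unbounded derived length satisfying the same hypothesis, with the same grading group and the same support. Their direct sum would satisfy that hypothesis and be insoluble. This contradicts the first paragraph.
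\end{proof}

\section{Applications and examples}

\begin{proof}[Proof of Theorem \ref{auto}]
We may assume that $|A|=p^4$. Let $\omega$ be a primitive $p$th root of unity, and put $R=\mathbb Z[\omega,1/p]$ and $K=L\otimes R$. The ring $L$ embeds in $K$ because it has no $p$-torsion. Since $R$ is flat over $\mathbb Z$, we have $C_K(a)=C_L(a)\otimes R$. Hence $C_K(a)^{(d)}=0$ for all $a\in A^{\#}$.

The idempotents $|A|^{-1}\sum_a\chi(a)^{-1}a$ define a grading of $K$ by the character group $\Gamma$ of $A$. Every $3$-generated subgroup $\Delta$ of $\Gamma$ is proper, so its characters are all trivial on some $a\in A^{\#}$. Then $K_\Delta\leq C_K(a)$. Theorem \ref{graded}(i) now applies with $s=p^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The Mal'cev and Lazard correspondences preserve automorphisms, their fixed points and derived length; see \cite[Chapter 10]{Kh}. If $G$ is torsion-free nilpotent, then $A$ acts on its Mal'cev completion. The centralizer of $a$ there is the completion of $C_G(a)$, which has the same derived length as $C_G(a)$. So Theorem \ref{auto} applies to the corresponding rational Lie algebra.

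Now let $G$ be finite. It is soluble by \cite{Gla}. Thompson \cite{Th} showed that the Fitting height of a soluble group with a coprime automorphism of prime order is bounded in terms of the Fitting height of the centralizer. Thus $G$ has $d$-bounded Fitting height, and it suffices to bound the derived lengths of its Sylow subgroups. For each prime $r$ there is an $A$-invariant Sylow $r$-subgroup \cite[6.2.2]{Go}. Its class is less than $r$, so Theorem \ref{auto} applies to its Lazard Lie ring.
\end{proof}

Proposition \ref{two} also gives a statement about root decompositions. It is classical in characteristic $0$, and the proof below needs no restriction on the characteristic.

\begin{cor}\label{sections}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field, and let $H$ be a Cartan subalgebra. Then there are roots $\beta,\beta'$ of $H$ such that $\sum_{i,j\in\mathbb Z}L_{i\beta+j\beta'}$ is insoluble.
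\end{cor}

\begin{proof}
The root decomposition is a grading with $L_0=H$. The subspaces $E_n(H)$ contain all the nonzero root spaces and stabilize for large $n$. By Lemma \ref{almost}(2) the stable term is an ideal, so $E_n(H)=L$ for all $n$. Hence the trivial subgroup is persistent. Proposition \ref{two} applies, and its proof gives $\beta,\beta'$ in the support.
\end{proof}

Finally we show what cannot be improved. Let $A$, of order $p^2$, act on $\mathfrak{sl}_p(\mathbb C)$ through conjugation by $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$ and by the permutation matrix of a $p$-cycle. Every element of $A^{\#}$ is induced by a matrix with distinct eigenvalues, so its centralizer is abelian. Thus Theorem \ref{auto} fails in rank $2$.

Next, let $L=\mathfrak{sl}_3(F)$, where $F$ is algebraically closed of characteristic $2$, graded by the root lattice $\mathbb Z^2$. This algebra is simple. For a cyclic subgroup $\Delta$, the subalgebra $L_\Delta$ is either abelian or isomorphic to $\mathfrak{gl}_2(F)$, which is soluble in characteristic $2$. So two generators cannot be replaced by one in Theorem \ref{graded}(ii). The same algebra shows that one root does not suffice in Corollary \ref{sections}.

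\end{document}
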